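# All-Pairs Minimum Cuts under Multiple Edge Updates in Near-Quadratic Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We preprocess an undirected multigraph so that, given any vertices $s,t$ and any $f$ edge deletions and insertions, the exact new $(s,t)$-mincut value can be reported. The oracle uses $2^{O(f)}n^2\,\mathrm{polylog}\,n$ space and $2^{O(f)}\mathrm{polylog}\,n$ query time, however large the cut values are. Comparable bounds were known only for $f=1$, and two failures were a stated open problem. For every constant $f\ge2$ the space is optimal up to polylogarithmic factors. The proof extends Bhanja's generalized 3-star lemma to many cuts and to odd cycles of cuts.

## 1. Introduction

Let $G=(V,E)$ be an undirected multigraph with $n$ vertices and $m$ edges. An *all-pairs $f$-sensitivity oracle* receives vertices $s\ne t$ and at most $f$ edge deletions and insertions. It returns the $(s,t)$-mincut value of the updated graph. We measure space in words of $\Theta(\log(n+m))$ bits.

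### Previous results

| Pairs | Updates | Space | Query time | Source |
|---|---|---|---|---|
| all | 1 | $O(n^2)$ | $O(1)$ | [BP] |
| all | 1 | $O(n)$ | $O(n)$ | [BKP] (insertion), [BPP] (deletion) |
| one fixed pair | 2 | $O(n^2)$ | $O(1)$ | [BBP] |
| one fixed pair | $f$ | $\tilde O(f^2n^2)$ | $\tilde O(f^{3\omega})$ | [CKS] |
| all, answers capped at $b$ | $f$ | $\tilde O(b^2n^2)$ | $\tilde O((fb^2)^\omega)$ | [CKS] |
| **all** | $f$ | $2^{O(f)}\tilde O(n^2)$ | $2^{O(f)}\tilde O(1)$ | **this paper** |

Ahi et al. [ACPPS, "Other Related Works"] state that extending [BP] to two failures is open. The Monte Carlo oracles of Choudhary, Kumar and Saggi [CKS] also apply to digraphs, but they need either a fixed pair or a cap on the cut value.

Direct combinations of these results use at least cubic space in the worst case. For two failures, one copy of [BPP] per first failure takes $O(mn)$ space and $O(n)$ query time. For general $f$, one copy of [CKS] per pair takes $\tilde O(f^2n^4)$ space.

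Bhanja [Bha] proved that $\Omega(n^2)$ bits are necessary, even for one fixed pair and $f=2$.

### The new result

**Theorem 1.** For every undirected multigraph and every $f\ge1$ there is an all-pairs $f$-sensitivity oracle with space $2^{O(f)}n^2\log^{21}n$ and worst-case query time $2^{O(f)}\log^{21}n$. It can also report a minimum $(s,t)$-cut of the updated graph in time $2^{O(f)}n\log^{21}n$. Its answers are always correct. It can be built in expected time $(n+m)^{O(f)}$.

We have not optimized the logarithmic factors. Polynomial dependence on $f$, and deletion of edges of arbitrary weight, remain open.

### Method

The key tool of [Bha] is the *Gen-3-Star Lemma*, which extends a lemma of Dinitz and Vainshtein [DV]. It says that if three nearly minimum Steiner cuts each have a private terminal, then their intersection has small capacity. Bhanja uses it to show that each vertex needs to be stored in only a few cuts.

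We apply this principle to all pairs at once, where the cuts have very different capacities. Section 3 proves two extensions of the lemma. Section 4 uses them to arrange nearly minimum cuts into monotone *chains*, with each vertex involved in few chains. Section 5 shows that one matrix serves an entire chain. Section 6 assembles the oracle.

## 2. Preliminaries

Write $\bar X=V\setminus X$, and let $c(X)$ be the number of edges between $X$ and $\bar X$. The set $X$ *splits* $Y$ if both $X$ and $\bar X$ meet $Y$. It is *connected* if $G[X]$ is connected.

For disjoint $A,B$, the set $X$ is *feasible for $(A,B)$* if $A\subseteq X\subseteq\bar B$. Let $\kappa(A,B)$ be the least capacity of a feasible set, and let $\lambda(s,t)=\kappa(\{s\},\{t\})$. A *$k$-near $(s,t)$-cut* is a set that contains $s$, avoids $t$, and has capacity at most $\lambda(s,t)+k$.

We use submodularity, $c(A)+c(B)\ge c(A\cap B)+c(A\cup B)$, and the inequality behind the 3-star lemmas [Lov, Problem 6.48]:

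$$c(A)+c(B)+c(C)\ge c(A\setminus(B\cup C))+c(B\setminus(A\cup C))+c(C\setminus(A\cup B))+c(A\cap B\cap C).\tag{1}$$

A *$\theta$-class* is an equivalence class of the relation "$x=y$ or $\lambda(x,y)\ge\theta$". The classes for all $\theta$ form a laminar family.

Fix a Gomory–Hu tree [GH]. Each tree edge has weight equal to the capacity of the cut it induces, and $\lambda(x,y)$ is the least weight on the tree path from $x$ to $y$. So a $\theta$-class is a connected subtree, and the tree edges leaving it have weight less than $\theta$.

Throughout, $k\ge1$ is an integer, and

$$\ell=\lceil\log_2n\rceil+1,\qquad \rho=4k\ell^2,\qquad \Theta=40k\ell^4.$$

We need two standard region-growing facts. The second follows the method of Seymour [Sey].

**Lemma 2.**

(a) A graph on at most $n$ vertices with no odd cycle of length at most $2\ell+1$ has a proper colouring with $O(\ell)$ colours.

(b) The vertices of a digraph on at most $n$ vertices with no directed cycle of length at most $4\ell^2$ can be partitioned into $O(\ell)$ sets that induce acyclic subgraphs.

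*Proof.* It suffices to find one admissible set containing a constant fraction of the vertices, and then repeat.

(a) Grow balls $B_j$ around a vertex until $|B_{j+1}|\le2|B_j|$. Then $j\le\ell$, so $B_j$ induces a bipartite graph. Keep its larger side, remove $B_{j+1}$, and continue. The kept set is independent and contains at least a quarter of the vertices.

(b) Suppose the current digraph has $N\ge2$ vertices. The in-ball and the out-ball of radius $2\ell^2$ around a vertex meet only in that vertex. So one of them has at most $\lceil N/2\rceil$ vertices. Since $(1+\frac1{2\ell})^{2\ell^2}>n$, the balls in that direction satisfy $|B_{j+1}|\le(1+\frac1{2\ell})|B_j|$ for some $j<2\ell^2$.

Delete $B_{j+1}\setminus B_j$ and charge $\frac1{2\ell}$ to each vertex of $B_j$. No remaining cycle meets both $B_j$ and the rest, so we recurse on the two parts. Each vertex is charged at most $\ell$ times. At least half of the vertices therefore survive, and they induce an acyclic subgraph. ∎

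## 3. Two star lemmas

### 3.1 Many cuts

The first lemma is similar in spirit to the anti-isolation lemma of [PW]. It assumes a bound on the excess of the cuts rather than on their size.

**Lemma 3.** Let $C_1,\dots,C_N$ be connected sets with a common vertex $x$. Put $P_i=C_i\setminus\bigcup_{j\ne i}C_j$. If every $P_i$ is nonempty and satisfies $c(P_i)\ge c(C_i)-k$, then $N\le2e^k$.

*Proof.* Assume $N\ge2$. Let $I(v)=\{i:v\in C_i\}$ and $h(v)=\max(|I(v)|,2)$.

An edge $uv$ with $I(u)=I(v)$ crosses no $C_i$ and no $P_i$. Any other edge crosses $|I(u)\triangle I(v)|$ of the $C_i$, and $[|I(u)|=1]+[|I(v)|=1]$ of the $P_i$. For such an edge,

$$|I(u)\triangle I(v)|\ \ge\ [|I(u)|=1]+[|I(v)|=1]+|h(u)-h(v)|.$$

Indeed, if both sets are singletons then both sides equal 2. Otherwise the right side is at most $\big||I(u)|-|I(v)|\big|$. Summing over all edges gives

$$\sum_{uv\in E}|h(u)-h(v)|\le\sum_i\big(c(C_i)-c(P_i)\big)\le Nk.$$

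For each $i$ choose a simple path inside $C_i$ from $x$ to $P_i$. Along it, $\ln h$ goes from $\ln N$ to $\ln2$. An edge $uv$ lies on at most $\min(h(u),h(v))$ of these paths. Since $a\ln(b/a)\le b-a$ for $0<a\le b$,

$$N\ln(N/2)\le\sum_{uv\in E}\min(h(u),h(v))\,|\ln h(u)-\ln h(v)|\le Nk.\qquad∎$$

### 3.2 Odd cycles of cuts

A *system* is a family of disjoint, linearly ordered vertex sets, called *blocks*. For a vertex $v$ that is not first in its block, let $P(v)$ be the set of its predecessors in the block. Such a vertex defines two *levels*: the *forward* level $(\{v\},P(v))$ and the *backward* level $(P(v),\{v\})$.

A *cut of level $(S,T)$* is a set that is feasible for $(S,T)$ and splits no block other than the one containing $S\cup T$. Every cut $A$ of a system comes with a specified level $(S_A,T_A)$. Let $\mu_A$ be the least capacity of a cut of that level. The *excess* of $A$ is $\varepsilon(A)=c(A)-\mu_A\ge0$. The complement $\bar A$ is a cut of level $(T_A,S_A)$, with the same $\mu$ and the same excess.

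We use two relations between cuts:

- $A\preceq B$ means $S_A\subseteq B$ and $T_B\cap A=\emptyset$.
- $A\perp B$ means $S_A\cap B=\emptyset$ and $S_B\cap A=\emptyset$. Equivalently, $A\preceq\bar B$.

Call $A,B$ *nested* if $A\preceq B$ or $B\preceq A$. Two cuts of the same level are nested. Cuts with $A\perp B$ are not nested.

**Lemma 4.**

(a) If $A\preceq B$, then $A\cap B$ is a cut of the level of $A$, and $A\cup B$ is a cut of the level of $B$. Each has excess at most $\varepsilon(A)+\varepsilon(B)$.

(b) If $A\perp B$, then $A\setminus B$ is a cut of the level of $A$, with excess at most $\varepsilon(A)+\varepsilon(B)$.

(c) If $A,B$ are not nested, then $A\perp B$ or $\bar A\perp\bar B$.

*Proof.* (a) Feasibility is immediate. If the two levels lie in different blocks, then $B$ contains the block of $A$, and $A$ avoids the block of $B$. Hence no forbidden block is split. Submodularity gives the bound on the excess.

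(b) Apply (a) to $A$ and $\bar B$.

(c) It suffices to find $A'\in\{A,\bar A\}$ and $B'\in\{B,\bar B\}$ with $A'\perp B'$. If the blocks differ, choose each side to avoid the block of the other cut. If the same vertex defines both levels, choose sides with opposite levels. Otherwise, say the vertex $v$ defining the level of $A$ is the later of the two. Choose $A'\ni v$ and $B'\not\ni v$. Then $S_{A'}=\{v\}$, and $A'$ avoids $P(v)\supseteq S_B\cup T_B$. ∎

For $L=3$, the next lemma is the bound of the Gen-3-Star Lemma.

**Lemma 5.** Let $L\ge3$ be odd. Let $Z_1,\dots,Z_L$ be cuts containing a vertex $u$, with levels all forward or all backward. Suppose $Z_i\perp Z_{i+1}$ for all $i$ modulo $L$, and put $\sigma=\sum_i\varepsilon(Z_i)$. Then some vertex $v\ne u$ of some block has $\lambda(u,v)\le(L+2)\sigma/5$.

*Proof.* **Three consecutive cuts.** Suppose $A,C,B$ are consecutive, so that $A\perp C$ and $B\perp C$, and suppose $A,B$ are not nested. We claim that the first three terms on the right of (1) sum to at least $\mu_A+\mu_B+\mu_C$.

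The set $C\setminus(A\cup B)=(C\setminus A)\cap(C\setminus B)$ is a cut of the level of $C$. If $A\perp B$, the same argument applies to the other two terms, and the claim follows.

Otherwise $\bar A\perp\bar B$. Then $T_A\subseteq B$, and $B\setminus A$ is a cut of the level of $\bar A$. We check that $C$ avoids $T_A$:

- If $A$ and $C$ have different blocks, then $C$ avoids $S_A$ and hence the whole block of $A$.
- If they have the same block, their levels are forward, since two backward levels of one block share a source vertex. The vertex defining the level of $C$ is outside $B$, hence outside $T_A$. Therefore $T_A\subseteq T_C$.

Thus $(B\setminus A)\perp C$, and $B\setminus(A\cup C)$ is a cut of the level of $\bar A$. Symmetrically, $A\setminus(B\cup C)$ is a cut of the level of $\bar B$. This proves the claim.

By (1), $c(A\cap B\cap C)\le\sigma$. This set contains $u$ and avoids $S_C$, so the conclusion holds. In particular it holds for $L=3$.

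**Induction.** Let $L\ge5$. We may now assume that $Z_i,Z_{i+2}$ are nested for every $i$. Give $i$ the sign $+$ if $Z_i\preceq Z_{i+2}$, and the sign $-$ otherwise.

We will replace four consecutive cuts $X,A,C,B$ by two cuts $X'\subseteq X$ and $B'\subseteq B$. These will have the levels of $X$ and $B$, contain $u$, and satisfy $X'\perp B'$. Shrinking a cut within its level preserves $\perp$, so the result is a cycle of length $L-2$.

*Case 1: a sign $+$ is followed by a sign $-$.* Then we can choose the four cuts so that $X\preceq C$ and $B\preceq A$. Put $X'=X\cap C$ and $B'=B\cap A$. Since $C$ avoids $S_B$ and $A$ avoids $S_X$, we have $X'\perp B'$. The total excess does not increase.

*Case 2: all signs agree.* Reversing the cycle if necessary, $Z_{i+2}\preceq Z_i$ for all $i$. Choose the four cuts so that $\varepsilon(X)+\varepsilon(A)\le2\sigma/L$. We have $C\preceq X$ and $B\preceq A$. The set $X\setminus A$ is a cut of the level of $X$, and $C\preceq X\setminus A$ because $S_C$ avoids $A$. Put

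$$X'=X\cap\big((X\setminus A)\cup C\big),\qquad B'=B\cap A.$$

By Lemma 4, $\varepsilon(X')\le2\varepsilon(X)+\varepsilon(A)+\varepsilon(C)$ and $\varepsilon(B')\le\varepsilon(B)+\varepsilon(A)$. Both sets contain $u$. The set $S_B$ lies in $A$ and avoids $C$, so it avoids $X'$. The set $S_X$ avoids $A$, so it avoids $B'$. Hence $X'\perp B'$.

In both cases the new total excess is at most $\sigma(L+2)/L$. Induction gives the bound $\frac L5\cdot\frac{L+2}L\,\sigma$. ∎

Two distinct levels *conflict at $u$* if they have cuts $A\perp B$ that both contain $u$ and both have excess at most $\rho$.

**Corollary 6.** Suppose $u$ and all blocks lie in one $\Theta$-class. Then the forward levels can be coloured with $O(\ell)$ colours so that no two levels of one colour conflict at $u$. The same holds for the backward levels.

*Proof.* There are at most $n$ levels of each direction. Suppose the conflict graph has an odd cycle of length $L\le2\ell+1$. At each level on the cycle, intersect the two cuts witnessing its conflicts. Lemma 5 then applies with $\sigma\le2L\rho$. It gives $\lambda(u,v)\le L^2\rho\le36k\ell^4<\Theta$, a contradiction. Now apply Lemma 2(a). ∎

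## 4. Covering nearly minimum cuts by chains

A *problem* is a pair $(S,T)$ of disjoint nonempty vertex sets. A *chain* is a sequence of problems $(S_1,T_1),\dots,(S_q,T_q)$ with

$$S_1\subsetneq\dots\subsetneq S_q,\qquad T_1\supseteq\dots\supseteq T_q.$$

**Theorem 7.** Let $K$ be a $\Theta$-class and let $r\in K$. Let $\mathcal C$ be a family of connected sets avoiding $r$, each of which is a $k$-near $(s,t)$-cut for some $s,t\in K$. Then there is a collection of chains, using only vertices of $K$, and an assignment of each $C\in\mathcal C$ to a problem $(S,T)$ of one chain, such that:

1. $C$ is feasible for $(S,T)$, and $c(C)\le\kappa(S,T)+k$.
2. For every $x\in V$, the sets containing $x$ are assigned to at most $\Delta=O(k^2e^{2k}\ell^8)$ different chains.

The proof has two stages. Following the viewpoint of Hao and Orlin [HO], say that a sequence $v_0,\dots,v_N$ of distinct vertices *owns* $C$ if its first member in $C$ is some $v_i$ with $i\ge1$, and

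$$c(C)\le\kappa(\{v_i\},\{v_0,\dots,v_{i-1}\})+k.$$

We call $v_i$ the *owner* of $C$.

### 4.1 Few sequences own all the cuts

**Lemma 8.** There are $O(k^2\ell^4)$ sequences of vertices of $K$ such that each $C\in\mathcal C$ is owned by one of them.

*Proof.* **Step 1: blocks.** For each $C$, fix its pair $s,t$. Let $Q_C\subseteq K$ be the $\lambda(s,t)$-class containing $s$ and $t$. We treat separately each of the at most $\ell$ size ranges $2^i\le|Q_C|<2^{i+1}$.

Consider the classes inside $K$ whose size is in the given range, and take the maximal ones as blocks. Two such classes in one block cannot be disjoint, by their sizes. So those in one block are totally ordered by inclusion and share a vertex $o$, the *centre* of the block. Order the block with $o$ first and the other vertices by nonincreasing $\lambda(\cdot,o)$.

The *home* of $C$ is the block containing $Q_C$. Let $v(C)$ be the first vertex of this block that $C$ separates from its centre $o$. We have $o\in Q_C$, and $C$ separates $o$ from $s$ or from $t$. Hence

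$$c(C)\le\lambda(v(C),o)+k.\tag{2}$$

**Step 2: $C$ splits at most $k$ other blocks.** We show by induction on $p$ that a set $Y$ separating $o$ from $v(C)$ and splitting $p$ non-home blocks has $c(Y)\ge\lambda(v(C),o)+p$. The case $p=0$ is clear.

Root the Gomory–Hu tree at $o$. Among the split non-home blocks, take one whose top vertex is deepest. Say it is a $\theta$-class. Let $X$ be the subtree rooted at that top vertex. Then $c(X)<\theta$, and $X$ avoids the home block and all other split blocks.

The set $Y\cap X$ splits the chosen block, so $c(Y\cap X)\ge\theta$. By submodularity, $c(Y\cup X)\le c(Y)-1$. The induction hypothesis applies to $Y\cup X$, which splits $p-1$ non-home blocks. Together with (2), this proves the assertion.

Now keep each block independently with probability $1/(k+1)$. A given block is kept, and at most $k$ given others are dropped, with probability at least $1/(e(k+1))$. There are at most $n^{k+1}$ such requirements. By a union bound, some $O(k^2\ell)$ subfamilies of blocks meet all of them.

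Regard each subfamily as a system. Allocate $C$ to a system that contains its home and no other block split by $C$. In this system $\bar C$ is a cut of a level defined by $v(C)$. The level is forward if $o\in C$, and backward otherwise. The cut $\bar C$ contains $r$, and its excess is at most $k$ by (2).

**Step 3: ordering the blocks.** Fix a system and a direction, and apply Corollary 6 with $u=r$. Fix a colour. Let $\mathcal C'$ consist of the allocated sets $C$ for which the level of $\bar C$ has this direction and colour.

Form a digraph on the blocks. For distinct blocks, draw $\Lambda\to\Lambda'$ if some $C\in\mathcal C'$ with home $\Lambda$ contains $\Lambda'$.

Suppose there is a cycle $\Lambda_1\to\dots\to\Lambda_g\to\Lambda_1$ with $g\le4\ell^2$, witnessed by $C_1,\dots,C_g$. Put $U_j=C_1\cup\dots\cup C_j$. We show inductively that $U_j$ is a cut of the level of $C_1$, with excess at most $jk\le\rho$.

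Let $j<g$. The set $U_j$ contains $\Lambda_{j+1}$. If $C_{j+1}$ contained $\Lambda_1$, then $\bar U_j\perp\bar C_{j+1}$ would be a conflict at $r$. So $C_{j+1}$ avoids $\Lambda_1$. Thus $C_{j+1}\preceq U_j$, and Lemma 4(a) gives the induction step. For $j=g-1$ we have shown that $C_g$ avoids $\Lambda_1$, a contradiction.

By Lemma 2(b), the blocks can be partitioned into $O(\ell)$ acyclic sets. List each set so that all arcs go forward. Every $C\in\mathcal C'$ then avoids all blocks listed before its home.

**Step 4: ordering within blocks.** We turn each list of blocks into a sequence of vertices.

If the direction is backward, write out each block in its own order. For $C\in\mathcal C'$ with home in this list, the first vertex in $C$ is $v(C)$, and $o$ precedes it. By (2), the sequence owns $C$.

If the direction is forward, write out from each block only the vertices $v(C)$ with $C\in\mathcal C'$, in *reverse* order, followed by $o$. Consider $C\in\mathcal C'$ with this home, and put $v=v(C)$. The set $C$ avoids $v$. It contains all vertices of the block written after $v$, because these lie in $P(v)$.

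Let $v'=v(C')$ be a vertex of the block written before $v$. Then $\bar C'$ avoids $v$. If $v'\in C$, then $\bar C\perp\bar C'$ is a conflict at $r$. So $v'\notin C$.

The first vertex in $C$ is therefore the successor $w$ of $v$. Either $w=o$ or $\lambda(w,o)\ge\lambda(v,o)$. In both cases $\lambda(w,v)\ge\lambda(v,o)$. By (2), the sequence owns $C$.

The number of sequences is $\ell\cdot O(k^2\ell)\cdot2\cdot O(\ell)\cdot O(\ell)=O(k^2\ell^4)$. ∎

### 4.2 From one sequence to chains

**Lemma 9.** If one sequence $v_0,\dots,v_N$ in $K$ owns every set of $\mathcal C$, then Theorem 7 holds with $\Delta=O(e^{2k}\ell^4)$.

*Proof.* Regard the sequence as a system with one block. *Level $i$* means the forward level of $v_i$. A set of $\mathcal C$ with owner $v_i$ is a cut of level $i$ with excess at most $k$. Lemma 3 gives the following fact.

> (★) If some sets of $\mathcal C$ share a vertex, and none contains the owner of another, then there are at most $2e^k$ of them.

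Indeed, the private part of each such set is still a cut of its level.

**Step 1: groups.** We group the levels using random shifts, as in [MPX]. For $z,i\in\{1,\dots,N\}$, let $\delta(z,i)$ be the least integer $d\ge0$ such that some cut of level $i$ with excess at most $dk$ contains $v_z$. Put $\delta(z,i)=\infty$ if there is no such integer. Note that $\delta(i,i)=0$.

Suppose a cut $C$ of level $i$ with excess at most $k$ contains $v_j$. Then $j\ge i$, and every cut $A$ of level $j$ satisfies $A\preceq C$. By Lemma 4(a),

$$\delta(z,i)\le\delta(z,j)+1\quad\text{for all }z.\tag{3}$$

Draw independent integers $h_z\ge0$ with $\Pr[h_z\ge a]=2^{-a}$. The *score* of $z$ at $i$ is $h_z-\delta(z,i)$. Let $\phi(i)\ge0$ be the largest score at $i$, and let $z(i)$ attain it. A *group* consists of the levels with a given value of $z(i)$.

For a suitable $Q=O(\ell)$, the following both hold with probability at least $1/2$:

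- Every $h_z$ is at most $2\ell$.
- At each level $i$, at most $Q$ indices have score at least $\phi(i)-1$.

The first follows from a union bound. For the second, fix $i$ and $a\in\{0,\dots,2\ell\}$, and condition on the set of indices with score at least $a-1$. Each of them independently has score at least $a+1$ with probability at least $1/4$. So the probability that there are more than $Q$ of them and $\phi(i)=a$ is at most $(3/4)^Q$. Take a union bound over $i$ and $a$, and fix a successful outcome.

We claim that the sets containing a given vertex $x$ have their levels in $O(e^k\ell^2)$ groups. Fix a value $a$. Among the sets containing $x$ whose level has $\phi=a$, choose one from each group that occurs. Draw an arc from one chosen set to another if the first contains the owner of the second.

This digraph is acyclic, since levels increase along arcs. For an arc from level $i$ to level $j$, inequality (3) shows that $z(j)$ has score at least $a-1$ at $i$. So all out-degrees are less than $Q$, and the underlying graph is $Q$-colourable. By (★), it has at most $2e^kQ$ vertices. Summing over the $2\ell+1$ values of $a$ proves the claim.

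**Step 2: tracks.** Colour the group with $z(i)=z$ using Corollary 6 with $u=v_z$. Call each colour class a *track*. Every level of the group has a cut that contains $u$ and has excess at most $2k\ell$, because $\delta(z,i)=h_z-\phi(i)\le2\ell$.

Let a track consist of the levels $i_1<i_2<\cdots$, and put $w_p=v_{i_p}$. For a set $C\in\mathcal C$ of level $i_b$, we claim that

$$I(C)=\{p:w_p\in C\}$$

is an interval starting at $b$.

Clearly $b=\min I(C)$. Suppose $b<p<a$ and $w_a\in C$. Take cuts $Y_p,Y_a$ of levels $i_p,i_a$ that contain $u$ and have excess at most $2k\ell$. Since $Y_a\preceq C$, the set $C\cup Y_a$ is a cut of level $i_b$. It contains $u$ and has excess at most $k(2\ell+1)\le\rho$.

The cut $Y_p$ avoids $w_b$, and levels $i_b$ and $i_p$ do not conflict at $u$. Hence $w_p\in C\cup Y_a$. But $Y_a$ avoids $w_p$, so $w_p\in C$. This proves the claim.

**Step 3: chains.** The *anchor* of $C$ is the unique element of $I(C)$ divisible by the highest power of two. We make one chain for each track and each anchor $p$ that occurs. A set of level $i_b$ with anchor $p$ is assigned to the problem

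$$\big(\{w_b,\dots,w_p\},\ \{v_0,\dots,v_{i_b-1}\}\big).$$

Ordered by decreasing $b$, these problems form a chain. Each set is feasible for its problem by Step 2. The problem only adds constraints to level $i_b$, so property 1 holds.

Consider two sets in one track whose anchors are different but have the same 2-adic valuation. A number of higher valuation lies between the anchors and belongs to neither interval. So the intervals are disjoint, and neither set contains the owner of the other. By (★), the sets containing $x$ use at most $2e^k\ell$ anchors in each track.

The sets containing $x$ are therefore assigned to $O(e^k\ell^2)\cdot O(\ell)\cdot O(e^k\ell)$ chains. ∎

*Proof of Theorem 7.* Partition $\mathcal C$ among the sequences of Lemma 8, and apply Lemma 9 to each part. ∎

## 5. One matrix for a whole chain

We use the classical linear representation of connectivity [IP, CLL]. Replace each edge by two opposite arcs. Let $N$ be a matrix indexed by the arcs. It has independent indeterminates on the diagonal and at each entry $(e,e')$ where the head of $e$ is the tail of $e'$. All other entries are zero. Put $M=N^{-1}$.

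A row belongs to the tail of its arc, and a column belongs to the head of its arc. Write $M[A,B]$ for the submatrix with rows belonging to $A$ and columns belonging to $B$. For disjoint $A,B$,

$$\operatorname{rank}M[A,B]=\kappa(A,B).\tag{4}$$

To see this, use Jacobi's identity. A minor of $M$ on arc sets $I,J$ is nonzero exactly when the minor of $N$ with rows $J$ and columns $I$ deleted is nonzero. The latter has a nonzero term exactly when there are $|I|$ arc-disjoint trails from $I$ to $J$. Menger's theorem gives (4).

In Section 6 we substitute field elements for the indeterminates. The next lemma holds for any matrix $M$ over any field. Its point is that $\Omega$ does not depend on $j$.

**Lemma 10.** For every chain $(S_j,T_j)_{j=1}^q$ there are matrices of the form

$$X_j=M[V,T_1]\,X'_j,\qquad Y_j=Y'_j\,M[S_q,V],\qquad \Omega=M[V,T_1]\,\Omega'\,M[S_q,V]$$

such that, for all $j$ and all $A,B\subseteq V$,

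$$\operatorname{rank}M[S_j\cup A,\,T_j\cup B]=\operatorname{rank}M[S_j,T_j]+\operatorname{rank}\begin{pmatrix}0&Y_j[B]\\X_j[A]&(M-\Omega)[A,B]\end{pmatrix}.\tag{5}$$

Here $X_j[A]$ selects rows and $Y_j[B]$ selects columns.

*Proof.* Order the rows of $M[S_q,T_1]$ so that each $S_j$ is a prefix. Order its columns so that each $T_j$ is a prefix.

Process the rows from top to bottom. In each nonzero row, scale the first nonzero entry to 1, then clear the entries below it and to its right. This produces a partial permutation matrix, known as the rank profile matrix [DPS]. Call its ones *pivots*. Rows and columns are only added to later ones, so the operations restrict to invertible operations on every prefix.

Apply the same row operations to $M[S_q,V]$, obtaining rows $y_a$. Apply the same column operations to $M[V,T_1]$, obtaining columns $x_b$.

A pivot $(a,b)$ is *inside $j$* if row $a$ belongs to $S_j$ and column $b$ belongs to $T_j$. There are $\operatorname{rank}M[S_j,T_j]$ such pivots. Let $Y_j$ consist of the $y_a$ whose row belongs to $S_j$ and has no pivot inside $j$. Define $X_j$ from the columns of $T_j$ in the same way.

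Consider the matrix on the left of (5). List the rows of $A$ and the columns of $B$ separately, even if this repeats some of them. Eliminating the pivots inside $j$ gives (5) with $\Omega$ replaced by

$$\Omega_j=\sum_{(a,b)\text{ inside }j}x_by_a.$$

Let $\Omega$ be the sum of $x_by_a$ over all pivots that are inside at least one index. Consider a pivot $(a,b)$ that is inside $i$ but not inside $j$.

- If $i<j$, then $S_i\subseteq S_j$, so $y_a$ is a row of $Y_j$.
- If $i>j$, then $T_i\subseteq T_j$, so $x_b$ is a column of $X_j$.

The upper left block in (5) is zero. In either case, therefore, subtracting $x_by_a$ from the lower right block is achieved by row or column operations. So replacing $\Omega_j$ by $\Omega$ does not change the rank. ∎

**Compression.** Put $D=2\Theta$. As in [AJ], we compress by random linear maps. Suppose the rows and the columns of a matrix are partitioned into parts. Replace each row part by $D$ generic linear combinations of its rows, and do the same for each column part.

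This preserves $\min(\operatorname{rank},D)$. The rank cannot increase. Conversely, a nonsingular submatrix of order at most $D$ uses at most $D$ rows or columns of each part, so some choice of coefficients retains it.

We use one row map $R_v$ and one column map $L_v$ for each vertex $v$. Each problem has two further maps, for the rows of $Y_j$ and the columns of $X_j$.

## 6. The oracle

Put $k=f$. A *terminal query* consists of disjoint sets $A,B$ with $|A|+|B|\le2k+3$, together with $s\in A$ and $t\in B$. Its answer is $\kappa(A,B)$ if $\kappa(A,B)\le\lambda(s,t)+k$, and $\infty$ otherwise.

### 6.1 Reduction to terminal queries

Let $W$ consist of $s$, $t$ and the endpoints of the updated edges. The new mincut value is the minimum of

$$\kappa(A,B)+\#\{\text{inserted }A\text{–}B\text{ edges}\}-\#\{\text{deleted }A\text{–}B\text{ edges}\}$$

over all partitions $(A,B)$ of $W$ with $s\in A$ and $t\in B$.

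This minimum is at most $\lambda(s,t)$ plus the number of insertions. So an optimal partition has $\kappa(A,B)\le\lambda(s,t)+f$. Hence $4^f$ terminal queries suffice.

For an optimal partition, consider the unique inclusion-minimal set attaining $\kappa(A,B)$. It is a minimum $(s,t)$-cut of the updated graph. It contains a vertex $v\notin W$ exactly when $\kappa(A,B\cup\{v\})>\kappa(A,B)$. So at most $n$ more terminal queries report it.

### 6.2 Choosing the chains

Fix a root $r$ in each $\Theta$-class $K$. For every terminal query with $s,t\in K$ and finite answer, choose an optimal set $C$. If $r\in C$, complement $C$ and exchange $(A,s)$ with $(B,t)$.

Let $C_0$ be the component of $G[C]$ containing $s$. Then $c(C)=c(C_0)+c(C\setminus C_0)$ and $c(C_0)\ge\lambda(s,t)$. Consequently,

$$C_0\text{ is a connected }k\text{-near }(s,t)\text{-cut avoiding }r,\qquad c(C\setminus C_0)\le k.\tag{6}$$

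Apply Theorem 7 to the family of all these sets $C_0$. Keep only problems that have an assigned set.

**Cells.** The *cells* of $K$ are the singletons of $K$ and the components of the Gomory–Hu tree after deleting $K$. We call the latter *outer* cells. Each outer cell $H$ is attached to $K$ by one tree edge, so $c(H)<\Theta$. If $n_K$ is the number of cells of $K$, then $\sum_Kn_K\le3n$.

A cell is *active* for a chain if it meets a set assigned to that chain. A connected set meeting both $K$ and an outer cell $H$ contains a vertex of $H$ that has a neighbour outside $H$. There are fewer than $\Theta$ such vertices. Thus every cell is active for at most $\Theta\Delta$ chains. If chain $\chi$ has $p_\chi$ active cells, then

$$\sum_\chi p_\chi^2\le\sum_K\Theta\Delta\,n_K^2\le9\,\Theta\Delta\,n^2.\tag{7}$$

Chain $\chi$ has at most $p_\chi$ problems, because its sets $S_j$ strictly increase and consist of active singleton cells.

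Add the vertices of all inactive cells to every $T_j$ of the chain. It remains a chain, and property 1 of Theorem 7 still holds.

**Ranges.** Fix an ordered pair $s,t\in K$. At most $\Delta$ chains have an assigned set that is a $k$-near $(s,t)$-cut, since all such sets contain $s$. For each of these chains, record the first and last indices $j_1\le j_2$ at which this happens. We claim that

$$\kappa(S_{j_1},T_{j_2})\ge\lambda(s,t)-2k.\tag{8}$$

Let $C_1,C_2$ be such cuts, assigned to $j_1$ and $j_2$. Let $Z$ be feasible for $(S_{j_1},T_{j_2})$. The set $Z\cup C_2$ is feasible for problem $j_2$. By submodularity, $Z'=Z\cap C_2$ therefore has $c(Z')\le c(Z)+k$. Likewise $Z'\cap C_1$ is feasible for problem $j_1$, so $c(Z'\cup C_1)\le c(Z')+k$. The set $Z'\cup C_1$ contains $s$ and avoids $t$. This proves (8).

**Coarse chains.** Associate the problem $(S_i,T_{i'})$ with each dyadic interval $[i,i']$ of indices. The dyadic intervals of one length again form a chain. Thus each chain yields $O(\ell)$ *coarse chains*.

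A recorded range $[j_1,j_2]$ is a union of $O(\ell)$ dyadic intervals. Call their problems, over all recorded chains, the *candidates* for $(s,t)$. There are $O(\Delta\ell)$ candidates, and they have two properties:

- **(P1)** Every candidate $(S,T)$ has $\kappa(S,T)\ge\lambda(s,t)-2k$, by (8).
- **(P2)** Every assigned $k$-near $(s,t)$-cut is feasible for some candidate.

### 6.3 What is stored

We store the following data.

**Global data.** We keep all values $\lambda(s,t)$, all candidate lists, and the $D\times D$ matrices $R_uM[u,v]L_v$ for all vertices $u,v$.

**Data for each class $K$.** We keep the cell of each vertex, and matrices $\gamma_v,\gamma'_v$ defined as follows.

For an outer cell $H$, the matrix $M[H,\bar H]$ has rank at most $c(H)<D$. Choose a map $R_H$ with $D$ rows such that $R_HM[H,\bar H]$ spans its row space. For each $v\in H$, store a $D\times D$ matrix $\gamma_v$ with

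$$R_vM[v,\bar H]=\gamma_vR_HM[H,\bar H].$$

Define $L_H$ and $\gamma'_v$ symmetrically for columns. For a singleton cell $H=\{v\}\subseteq K$, use $R_H=R_v$, $L_H=L_v$ and $\gamma_v=\gamma'_v=I$.

**Data for each coarse chain.** Apply Lemma 10 to the chain. For all active cells $H,H'$ and all indices $j$, store $\kappa(S_j,T_j)$ and the $D\times D$ matrices

$$R_H\,\Omega[H,H']\,L_{H'},\qquad R_HX_j[H],\qquad Y_j[H']\,L_{H'}.$$

Here the columns of $X_j$ and the rows of $Y_j$ have been compressed to $D$. For each cell, also store its position among the active cells, if any, and the ranges of $j$ for which it lies in $S_j$ or in $T_j$.

**Recovering the entries.** Active outer cells are disjoint from $S_q\cup T_1$. By the factorizations in Lemma 10, for vertices $u\in H$ and $v\in H'$ in active cells,

$$R_u\,\Omega[u,v]\,L_v=\gamma_u\big(R_H\,\Omega[H,H']\,L_{H'}\big)\gamma'_v.$$

In the same way, $R_uX_j[u]=\gamma_uR_HX_j[H]$ and $Y_j[v]L_v=Y_j[H']L_{H'}\gamma'_v$.

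For sets $A,B$ of size $O(k)$, we can therefore perform two operations, each with $O((kD)^3)$ field operations.

- **(O1)** Compute $\kappa(A,B)$, or detect that it is at least $D$. This uses (4) and the global table.
- **(O2)** For a candidate $(S,T)$, first test whether $S\cup A$ and $T\cup B$ are disjoint. If they are, compute $\kappa(S\cup A,T\cup B)$, or detect that it is at least $\kappa(S,T)+D$.

In (O2), disjointness forces $A$ into the active cells. Vertices of $B$ in inactive cells already belong to $T$ and can be dropped. We then assemble the compressed matrix on the right of (5) and compute its rank.

### 6.4 Answering a terminal query

If $\lambda(s,t)<\Theta$, then $\lambda(s,t)+k<D$, and (O1) answers the query.

Otherwise $s$ and $t$ lie in one $\Theta$-class. For every candidate $(S,T)$ for $(s,t)$ and every $A_0\subseteq A$, try to compute

$$\kappa(S\cup A_0,\,T\cup B)+\kappa(A\setminus A_0,\,B)\tag{9}$$

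using (O2) and (O1). Discard the attempt unless both operations return exact values. Repeat with $(A,s)$ and $(B,t)$ exchanged. Return the least value found if it is at most $\lambda(s,t)+k$, and $\infty$ otherwise.

*No value is too small.* The union of optimal sets for the two terms of (9) is feasible for $(A,B)$. Its capacity is at most their sum.

*The right value is found.* Suppose the answer is finite, and take $C$ and $C_0$ as in (6), in the appropriate orientation. By (P2), $C_0$ is feasible for some candidate $(S,T)$. Put $A_0=A\cap C_0$.

The first term of (9) is at most $c(C_0)$. By (P1), this is at most $\kappa(S,T)+3k$. The second term is at most $c(C\setminus C_0)\le k$. Since $3k<D$, both terms are computed exactly. Their sum is at most $c(C)=\kappa(A,B)$.

### 6.5 Field, preprocessing and bounds

There are $n^{O(f)}$ terminal queries. Together they rely on $n^{O(f)}$ instances of (4) and on $n^{O(f)}$ compressions. Each of these requirements, and the invertibility of $N$, holds whenever a certain nonzero polynomial of degree $O(m+D)$ does not vanish.

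Work over a sufficiently large prime field, of size $(n+m)^{O(f)}$. First choose the entries of $N$ at random. Then apply Lemma 10 and choose the compression maps at random. By the Schwartz–Zippel lemma, all requirements hold with probability at least $1/2$. Substitution never increases a rank, so the rank bounds for outer cells always hold.

We check every requirement directly, and repeat if one fails. The random choices in Section 4 can also be checked directly. The family $\mathcal C$ has $n^{O(f)}$ members, and the conflict graphs and the values $\delta$ are computed by minimum cut computations. The expected preprocessing time is thus $(n+m)^{O(f)}$, and the resulting oracle makes no errors.

A field element occupies $O(f)$ words. Ranks are computed by elimination without division, so each field operation takes $f^{O(1)}$ time.

By (7), the matrices of the coarse chains occupy

$$O(\ell D^2\Theta\Delta\,n^2)=2^{O(f)}n^2\ell^{21}$$

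field elements. A class $K$ has at most $\Delta|K|$ chains, so the index tables and candidate lists take $O(\Delta\ell n^2)$ words. The remaining tables take $O(D^2n^2)$ field elements.

A terminal query takes $2^{O(f)}\Delta\ell D^3=2^{O(f)}\ell^{21}$ time. Together with Section 6.1, this proves Theorem 1. ∎

## References

- **[ACPPS]** M. Ahi, K. Choudhary, S. Pande, Pushpraj, L. Saggi. Maximum-flow and minimum-cut sensitivity oracles for directed graphs. ITCS 2026; arXiv:2512.00153.
- **[AJ]** S. Akmal, C. Jin. An efficient algorithm for all-pairs bounded edge connectivity. ICALP 2023.
- **[BBP]** S. Baswana, K. Bhanja, A. Pandey. Minimum+1 (s,t)-cuts and dual-edge sensitivity oracle. ACM Trans. Algorithms, 2023.
- **[Bha]** K. Bhanja. Minimum+1 Steiner cuts and dual edge sensitivity oracle: bridging the gap between global cut and (s,t)-cut. arXiv:2406.15129.
- **[BKP]** K. Bhanja, Y. Kenneth-Mordoch, A. Petruschka. An optimal structure for all-pairs nearest mincuts and sensitivity oracles for edge insertions. arXiv:2609.31290.
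- **[BP]** S. Baswana, A. Pandey. Sensitivity oracles for all-pairs mincuts. SODA 2022; arXiv:2011.03291.
- **[BPP]** K. Bhanja, M. Parter, A. Petruschka. Beyond Gomory–Hu: all-pairs × all-pairs mincuts in O(n) space. arXiv:2611.06478.
- **[CKS]** K. Choudhary, A. Kumar, L. Saggi. Sensitivity oracles for matroid packing, matroid covering, and matching problems with applications. arXiv:2609.01283.
- **[CLL]** H. Y. Cheung, L. C. Lau, K. M. Leung. Graph connectivities, network coding, and expander graphs. SIAM J. Comput., 2013.
- **[DPS]** J.-G. Dumas, C. Pernet, Z. Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. J. Symbolic Comput., 2017.
- **[DV]** Y. Dinitz, A. Vainshtein. The general structure of edge-connectivity of a vertex subset in a graph and its incremental maintenance. Odd case. SIAM J. Comput., 2000.
- **[GH]** R. E. Gomory, T. C. Hu. Multi-terminal network flows. J. SIAM, 1961.
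- **[HO]** J. Hao, J. B. Orlin. A faster algorithm for finding the minimum cut in a directed graph. J. Algorithms, 1994.
- **[IP]** A. W. Ingleton, M. J. Piff. Gammoids and transversal matroids. J. Combin. Theory B, 1973.
- **[Lov]** L. Lovász. *Combinatorial Problems and Exercises*. North-Holland, 1979.
- **[MPX]** G. L. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
- **[PW]** M. Pilipczuk, M. Wahlström. Directed multicut is W[1]-hard, even for four terminal pairs. ACM Trans. Comput. Theory, 2018.
- **[Sey]** P. D. Seymour. Packing directed circuits fractionally. Combinatorica, 1995.
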